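# A short first-moment proof of the planted star detection window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narang, Perkins and Wee found the limiting total variation distance between $G(n,m)$ and the same model with a planted $k$-star, throughout the critical window. We give a short, self-contained proof based on coupling, Markov's inequality and the central limit theorem for one binomial variable. It needs no second moment of the likelihood ratio, no tail asymptotics, and no estimate involving two degrees at once. It also covers a wider range of $k$, which is sharp at both ends.

## 1. Introduction

Let $N=\binom n2$, and let $P_0=G(n,m)$ be the uniform law on graphs with vertex set $[n]$ and $m$ edges. The planted law $P_1$ is generated as follows. Choose a uniform vertex $h$, the *hub*, and a uniform set $S$ of $k$ edges at $h$. Their other endpoints are the *leaves*. Then add a uniform set of $m-k$ of the remaining $N-k$ pairs.

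Write $\mathrm{TV}=\max_A\,(P_1(A)-P_0(A))$ and $L=\log n$. Let $\Phi$ be the standard normal distribution function. The notation $a\ll b$ means $a/b\to0$, and $\Rightarrow$ denotes convergence in distribution.

**Theorem 1.** *Fix $\gamma\in\mathbb R$. Suppose that*
$$L^{3/2}\ll k\ll \sqrt n\,L^{1/4} \tag{1}$$
*and*
$$m=\frac{k^2n}{4L}\Big(1+\frac{\gamma+o(1)}{\sqrt L}\Big). \tag{2}$$
*Then $\mathrm{TV}\to 1-\Phi(\gamma/\sqrt2)$ as $n\to\infty$.*

### Previous work

In the smaller range $L^2\ll k\ll\sqrt n$, this is the main theorem of Narang, Perkins and Wee [5, Theorem 1.1]. Theirs is the only earlier proof I know of. They approximate the likelihood ratio by a partition function resembling that of the random energy model, and study its concentration by a truncated second moment computation. The argument uses:

- real-rootedness of the hypergeometric generating function, and bounds on all cumulants;
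- a moderate deviation theorem for exponentially tilted degrees;
- three stability results for moment generating functions conditioned on another degree;
- a second-order Bonferroni expansion;
- a separate analysis of the maximum degree under both laws.

The Gaussian analogue, detecting a signal hidden among $n$ independent channels, is classical; see Ingster and Suslina [3].

### What is new

The proof in Section 2 uses none of the ingredients above, because it does not need the likelihood ratio to concentrate. It only asks how much the likelihood ratio *changes* when the star is planted. There are three steps.

1. Under any coupling, the total variation distance is essentially at most the probability that the likelihood ratio increases noticeably.
2. Planting increases the likelihood ratio by at most the hub's own term $W$, plus an error with mean $O(L/n)$.
3. The variable $\log W$ is asymptotically normal on the scale $\sqrt L$. So $W$ is either negligible or huge, and $\mathrm{TV}$ is asymptotically the probability that it is huge.

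Section 3 is not needed for Theorem 1. It shows that the range (1) is sharp and that a maximum degree test is optimal. It also finds the null limit of the likelihood ratio, correcting a statement in [5].

### Sources and tools

The exact formula for the likelihood ratio and the random-order coupling in Step 2 both appear in [5], the latter in the proof of Lemma 5.5. We rederive them. Identity (3) below is the defining property of size bias [1], and size-bias couplings are a standard tool for concentration [2]. Isolating one distinguished term under the size-biased law is in the spirit of Lyons, Pemantle and Peres [4]. Lemma 2 is elementary and may be folklore. The new point is that it removes the whole second moment analysis.

Besides the standard facts of Markov and Slutsky, we quote only the de Moivre–Laplace theorem: if $B\sim\mathrm{Bin}(r,q)$ and $rq(1-q)\to\infty$, then $(B-rq)/\sqrt{rq(1-q)}\Rightarrow\mathcal N(0,1)$.

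## 2. Proof of Theorem 1

Let $\Lambda(G)=P_1(G)/P_0(G)$ be the likelihood ratio. Given a coupling of $G_0\sim P_0$ and $G_1\sim P_1$, write $\Lambda_0=\Lambda(G_0)$ and $\Lambda_1=\Lambda(G_1)$. Directly from the definitions, $\mathbb E\Lambda_0=1$, $\mathrm{TV}=\mathbb E(\Lambda_0-1)_+$, and
$$\mathbb E[\Lambda_0\,\varphi(\Lambda_0)]=\mathbb E\,\varphi(\Lambda_1)\qquad\text{for every function }\varphi. \tag{3}$$

### Step 1. A coupling inequality

**Lemma 2.** *For every coupling and every $\varepsilon>0$,*
$$\mathbb P(\Lambda_1>1/\varepsilon)-\varepsilon\;\le\;\mathrm{TV}\;\le\;\mathbb P(\Lambda_1-\Lambda_0>\varepsilon^2)+2\varepsilon .$$

*Proof.* Markov's inequality gives $\mathbb P(\Lambda_0>1/\varepsilon)\le\varepsilon$. The event $\{\Lambda>1/\varepsilon\}$ therefore yields the lower bound.

For the upper bound, use the smoothed likelihood ratio test $\varphi(x)=\min\{1,(x-1)_+/\varepsilon\}$. It equals $0$ for $x\le1$ and $1$ for $x\ge1+\varepsilon$, so
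$$(x-1)_+\le(x-1)\varphi(x)+\varepsilon .$$
It is nondecreasing and $(1/\varepsilon)$-Lipschitz, with values in $[0,1]$, so
$$\varphi(y)-\varphi(x)\le \mathbf 1\{y-x>\varepsilon^2\}+\varepsilon .$$
Combining these two inequalities with (3),
$$\mathrm{TV}=\mathbb E(\Lambda_0-1)_+\le\mathbb E\big[\varphi(\Lambda_1)-\varphi(\Lambda_0)\big]+\varepsilon\le\mathbb P(\Lambda_1-\Lambda_0>\varepsilon^2)+2\varepsilon.\qquad\square$$

### Step 2. Only the hub matters

Write $(x)_j=x(x-1)\cdots(x-j+1)$, and let $d_v(G)$ be the degree of $v$. Counting ordered $j$-tuples of distinct edges at $v$ gives
$$M_j:=\mathbb E\,(d_v(G_0))_j=\frac{(n-1)_j\,(m)_j}{(N)_j}. \tag{4}$$

All choices of $(h,S)$ are equally likely, and each has $\binom{N-k}{m-k}$ equally likely completions. So $P_1(G)$ is proportional to $\sum_v\binom{d_v(G)}k$. Since $P_0$ is uniform and $\mathbb E\Lambda_0=1$,
$$\Lambda(G)=\sum_{v}f(d_v(G)),\qquad\text{where}\quad f(d)=\frac{(d)_k}{nM_k}.$$
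On the nonnegative integers, $f$ is nonnegative and nondecreasing. Let $D=d_h(G_1)$ be the degree of the hub, and put $W=f(D)$.

**Lemma 3.** *If $1\le k\le\min(n,m)/2$, there is a coupling in which*
$$W\le\Lambda_1\le\Lambda_0+W+R,\qquad\text{where } R\ge0 \text{ and } \mathbb ER\le 2k^2/m .$$

*Proof.* Choose $(h,S)$, and independently put the $N$ pairs in uniformly random order. Let $G_0$ consist of the first $m$ pairs. Let $G_1$ consist of $S$ and the first $m-k$ pairs outside $S$. These graphs have laws $P_0$ and $P_1$, and $G_0$ is independent of $(h,S)$.

At most $k$ of the first $m$ pairs lie in $S$, so $G_1\subseteq G_0\cup S$. In passing from $G_0$ to $G_1$, the degree of a leaf therefore rises by at most one. The degree of a vertex outside the star does not rise. Since $(d+1)_k-(d)_k=k\,(d)_{k-1}$, the bounds on $\Lambda_1$ hold with
$$R=\sum_{v\text{ a leaf}}\frac{k\,(d_v(G_0))_{k-1}}{nM_k}.$$
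The $k$ leaves are independent of $G_0$, so (4) gives
$$\mathbb ER=\frac{k^2M_{k-1}}{nM_k}=\frac{k^2\,(N-k+1)}{n(n-k)(m-k+1)}\le\frac{2k^2}{m}.\qquad\square$$

Lemmas 2 and 3, with Markov's inequality for $R$, show that for every $\varepsilon>0$,
$$\mathbb P(W>1/\varepsilon)-\varepsilon\;\le\;\mathrm{TV}\;\le\;\mathbb P(W>\varepsilon^2/2)+\frac{4k^2}{\varepsilon^2m}+2\varepsilon . \tag{5}$$
It remains to study the single variable $W$.

### Step 3. The hub's term

**Lemma 4.** *Under (1) and (2), $\ \dfrac{\log W}{\sqrt{2L}}\Rightarrow\mathcal N(-\gamma/\sqrt2,\,1)$.*

*Proof.* Let $\mu=2m/n=(n-1)m/N$ be the average degree. The hypotheses give
$$\frac{k^2}{2\mu}=L-\gamma\sqrt L+o(\sqrt L),\qquad \sqrt\mu\ll k\ll\mu\ll n\ll m. \tag{6}$$
Since $k^3/\mu^2\sim4L^2/k$, condition (1) also gives
$$\frac{k^3}{\mu^2}+\frac{k^2}{n}=o(\sqrt L). \tag{7}$$

*The hub degree is asymptotically normal.* We have $D=k+H$, where $H$ is hypergeometric. It is distributed as the number of red balls in $r=n-1-k$ draws without replacement from $N-k$ balls, of which $m-k$ are red.

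To compare $H$ with a binomial, draw repeatedly *with* replacement. Let $B$ count the red balls among the first $r$ draws, and realize $H$ as the count among the first $r$ distinct balls. Then $|H-B|$ is at most the number of repeats in the first $r$ draws. Hence
$$\mathbb E|H-B|\le\binom r2\Big/(N-k)\le1 .$$
Here $B\sim\mathrm{Bin}(r,q)$ with $q=(m-k)/(N-k)\to0$. Its mean is
$$rq=\mu\,(1+O(k/n))=\mu+o(\sqrt\mu),$$
because $k\sqrt\mu/n\sim k^2/(n\sqrt{2L})\to0$. By de Moivre–Laplace,
$$Z:=\frac{H-\mu}{\sqrt\mu}\Rightarrow\mathcal N(0,1).$$
In particular, the event $|H-\mu|\le k$ has probability tending to one.

*Expanding $\log W$.* For $x\ge2k$ we have $\log (x)_k=k\log x+O(k^2/x)$. So (4) gives $\log M_k=k\log\mu+O(k^2/n)$. Also $(D)_k=\prod_{j=1}^k(H+j)$.

Put $u_j=(H-\mu+j)/\mu$. On the event $|H-\mu|\le k$ we have $|u_j|\le2k/\mu\to0$. Using $\log(1+u)=u+O(u^2)$, and then (6) and (7), we get on this event
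$$
\begin{aligned}
\log W&=-L+\sum_{j=1}^k\log(1+u_j)+O\Big(\frac{k^2}n\Big)\\
&=-L+\frac{k}{\sqrt\mu}\,Z+\frac{k(k+1)}{2\mu}+O\Big(\frac{k^3}{\mu^2}+\frac{k^2}n\Big)\\
&=\frac{k}{\sqrt\mu}\,Z-\gamma\sqrt L+o(\sqrt L).
\end{aligned}
$$
Since $k/\sqrt\mu\sim\sqrt{2L}$, the lemma follows. $\square$

### Conclusion

For every fixed $t>0$ we have $(\log t)/\sqrt{2L}\to0$. Lemma 4 therefore gives
$$\mathbb P(W>t)\to1-\Phi(\gamma/\sqrt2),$$
a limit that does not depend on $t$. Also $k^2/m\sim4L/n\to0$. In (5), let $n\to\infty$ and then $\varepsilon\to0$. This proves Theorem 1. $\blacksquare$

## 3. Complements

### 3.1 The range of $k$ is sharp

The formula in Theorem 1 acquires a shift at each end of the range (1).

**Proposition 5.** *Assume (2). Suppose that $L^{3/2}/k\to\alpha$ and $k^2/(n\sqrt L)\to\beta$, where $\alpha,\beta\in[0,\infty)$. Then*
$$\mathrm{TV}\to1-\Phi\Big(\frac{\gamma+2\alpha/3+\beta/2}{\sqrt2}\Big).$$

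*Proof.* Statements (5) and (6) still hold. We repeat the proof of Lemma 4, keeping the three terms that were discarded using (7).

First, $rq=\mu\big(1-\frac{k}{n-1}\big)(1+O(k/m))$. So $(rq-\mu)/\sqrt\mu\to-\beta/\sqrt2$, and $Z\Rightarrow\mathcal N(-\beta/\sqrt2,1)$.

Second, (4) gives
$$\log M_k-k\log\mu=-(1+o(1))\frac{k^2}{2n}+O\Big(\frac{k^2}m\Big)=-\Big(\frac\beta2+o(1)\Big)\sqrt L .$$

Third, $(H-\mu)/k\to0$ in probability, so
$$\sum_{j=1}^k\big(u_j-\log(1+u_j)\big)=(1+o_{\mathbb P}(1))\frac{k^3}{6\mu^2}=\Big(\frac{2\alpha}3+o_{\mathbb P}(1)\Big)\sqrt L .$$

Together these give
$$\frac{\log W}{\sqrt{2L}}=Z+\frac{-\gamma+\beta/2-2\alpha/3}{\sqrt2}+o_{\mathbb P}(1)\;\Rightarrow\;\mathcal N\Big(-\frac{\gamma+2\alpha/3+\beta/2}{\sqrt2},\,1\Big).$$
Now apply (5) as before. $\square$

### 3.2 The likelihood ratio under the null

From now on assume (1) and (2), and put $\theta=\Phi(\gamma/\sqrt2)$. The proof of Theorem 1 did not need concentration of $\Lambda$, but the same method yields it.

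**Proposition 6.** *Under $P_0$, $\Lambda\to\theta$ in probability.*

*Proof.* We modify the coupling so that $W$ is independent of $G_0$. Sample the hub $h$ and the set $T$ of *all* $D$ edges at $h$ from the planted model. Given $(h,T)$, the rest of the planted graph is a uniform set of $m-D$ pairs avoiding $h$. So take an independent uniform order of all pairs. Let $G_0$ consist of the first $m$ pairs, and let $G_1$ consist of $T$ and the first $m-D$ pairs avoiding $h$.

Step 3 gives $D=\mu+k+O_{\mathbb P}(\sqrt\mu)$. The same urn argument with no planted edges gives $d_h(G_0)=\mu+O_{\mathbb P}(\sqrt\mu)$. Hence $D\ge d_h(G_0)$ with probability tending to one, and on that event $G_1\subseteq G_0\cup T$. As in Lemma 3, this inclusion implies $\Lambda_1\le\Lambda_0+W+R'$, where $R'$ is the sum defining $R$, now taken over all $D$ neighbours of $h$ in $G_1$. By independence,
$$\mathbb ER'\le\frac{2k\,\mathbb ED}{m}=O(k/n)\to0 .$$

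Let $\psi(x)=(\theta-x)_+$ and fix $\varepsilon>0$. With probability tending to one,
$$\psi(\Lambda_1)\ge\psi(\Lambda_0)\,\mathbf 1\{W\le\varepsilon\}-2\varepsilon .$$
The function $\psi$ is bounded on $[0,\infty)$, $W$ is independent of $\Lambda_0$, and $\mathbb P(W\le\varepsilon)\to\theta$. So (3) gives
$$\mathbb E\,\psi(\Lambda_0)^2=\mathbb E[(\theta-\Lambda_0)\psi(\Lambda_0)]=\theta\,\mathbb E\psi(\Lambda_0)-\mathbb E\psi(\Lambda_1)\le2\varepsilon+o(1).$$
Thus $\mathbb E\psi(\Lambda_0)\to0$. Finally, $\mathbb E\min(\Lambda_0,1)=1-\mathrm{TV}$, so Theorem 1 gives
$$\mathbb E\,|\min(\Lambda_0,1)-\theta|=(1-\mathrm{TV}-\theta)+2\,\mathbb E\psi(\Lambda_0)\to0 .$$
Since $\theta<1$, the result follows. $\square$

*Remark.* Proposition 1.5(ii) and Remark 1.6 of [5] state that the null limit is $1/2$ throughout the window. That value is correct only at $\gamma=0$. Indeed, $\mathrm{TV}=1-\mathbb E\min(\Lambda_0,1)$, so a null limit of $1/2$ would force $\mathrm{TV}\to1/2$. The statement of their main theorem is correct, as Section 2 shows.

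### 3.3 A maximum degree test is optimal

Let $\Delta$ be the maximum degree. Since $f$ is nondecreasing, the event $A'=\{f(\Delta)>L\}$ says that $\Delta$ exceeds a deterministic threshold. Let $A=\{\Lambda\ge1\}$ be the rejection region of the likelihood ratio test. The following is the analogue of [5, Theorem 1.3] for this threshold.

**Corollary 7.** *We have $P_0(A')\to0$ and $P_1(A')\to1-\theta$. The tests $A$ and $A'$ agree with probability tending to one under both laws.*

*Proof.* For large $n$ we have $A'\subseteq A$, because $\Lambda\ge f(\Delta)$. Proposition 6 gives $P_0(A)\to0$, so $P_1(A)=\mathrm{TV}+P_0(A)\to1-\theta$. Since $\log L=o(\sqrt L)$, Lemma 4 gives $P_1(A')\ge\mathbb P(W>L)\to1-\theta$. All the claims follow. $\square$
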